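\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}

\title[Parity and the Bergelson--Richter theorem]{Parity is the only sieve obstruction to the Bergelson--Richter theorem}
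\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Bergelson and Richter proved that orbits of uniquely ergodic systems equidistribute along $\Omega(n)$. For other sequences of integers, such a statement includes cancellation of the Liouville function, so it cannot follow from sieve information alone. In this article, we show that at level of distribution one nothing else is lost. For every sequence of level one and sieve dimension one, the law of $\Omega$ is asymptotically invariant, in total variation, under the shift by $2$. Hence the Bergelson--Richter theorem holds along the sequence in every uniquely ergodic system whose square is ergodic. This fails at every smaller level. For values of a multiplicative function, we show that any positive level on the primes suffices, with a finite period in place of $2$. For totally ergodic systems, this answers a question of Wang and Yi for $\varphi$, $\sigma$ and $r_4$, and, under the quasi-Riemann hypothesis for Dedekind zeta functions, for Ramanujan's $\tau$.
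\end{abstract}

\maketitle

\section{Introduction and main results}

For a nonzero integer $n$, let $\Omega(n)$ count the prime factors of $|n|$ with multiplicity, and put $\lambda(n)=(-1)^{\Omega(n)}$. The letter $p$ is reserved for primes, and $d(q)$ is the number of divisors of $q$. Let $T$ be a continuous self-map of a compact metric space $X$ with exactly one invariant Borel probability measure $\nu$. In 2022, Bergelson and Richter \cite{BR} proved that
\begin{equation}\label{eq:BR}
 \lim_{N\to\infty}\frac1N\sum_{n\le N}f(T^{\Omega(n)}x)=\int_X f\,d\nu
 \qquad(f\in C(X),\ x\in X).
\end{equation}
The rotation on two points gives the prime number theorem. Rotations on $m$ points give the Pillai--Selberg theorem, and irrational rotations give the Erd\H{o}s--Delange theorem.

In 2026, Wang and Yi \cite{WY} proved versions of \eqref{eq:BR} for shifts of primes and of prime tuples, on average over the shift. They conjectured that \eqref{eq:BR} holds for polynomial values. They also asked whether it holds for the values of several arithmetic functions, among them $\varphi(n)$, $\sigma(n)$, $r_4(n)$ and $\tau(n)$. Wang and Yang \cite{WYang} have since treated polynomials of degree $k$ and Birch rank greater than $(k-1)2^{k-1}$ by the circle method.

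These problems contain the cancellation of $\lambda$ along the sequence. Selberg's weights $1\pm\lambda(n)$ show that this cannot be deduced from the distribution of the sequence in the classes $0\bmod q$. We determine how much of \eqref{eq:BR} can be deduced from that information.

Call $g:\N\to[0,1]$ a \emph{density function} with constant $K\ge1$ if $g(1)=1$ and
\begin{enumerate}
\item[(G1)] $g(q_1q_2)=g(q_1)g(q_2)$ whenever $(q_1,q_2)=1$ and all primes dividing $q_2$ exceed $K$;
\item[(G2)] $g(p)\le K/p$, $g(p^2)\le K/p^2$, and $g(p^t)\to0$ as $t\to\infty$, for every $p$;
\item[(G3)] $L(y):=\sum_{p\le y}g(p)\to\infty$ as $y\to\infty$.
\end{enumerate}
We say that $g$ has \emph{dimension one} if $\sum_{p\le y}g(p)\log p\sim\log y$.

A weighted sequence will be described by random integers $\bn=\bn_N\in[1,N]$, where $N\to\infty$ through any unbounded set. Put
\[
 r_N(q)=\P(q\mid\bn)-g(q),\qquad \rho_N(k)=\P(\Omega(\bn)=k).
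\]
The sequence has \emph{level} $\theta$ if
\begin{equation}\label{eq:level}
 \sum_{q\le N^\theta}d(q)|r_N(q)|=o(1).
\end{equation}
We say that it has \emph{level one} if \eqref{eq:level} holds for every fixed $\theta<1$. Write $\Po_L(k)=e^{-L}L^k/k!$ for $k\ge0$, and $\Po_L(k)=0$ for $k<0$.

\begin{theorem}\label{thm:main}
Suppose that $(\bn_N)$ has level one, with a density function of dimension one. Then
\begin{equation}\label{eq:shift-two}
 \sum_{k\in\Z}|\rho_N(k+2)-\rho_N(k)|=o(1).
\end{equation}
More precisely,
\begin{equation}\label{eq:local-law}
 \sum_{k\in\Z}\bigl|\rho_N(k)+\rho_N(k+1)-2\Po_{L(N)}(k)\bigr|=o(1).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:dynamics}
Let $(\bn_N)$ be as in Theorem~\ref{thm:main}. Let $(X,\nu,T)$ be uniquely ergodic, and suppose that $T^2$ is ergodic for $\nu$. Then for every $f\in C(X)$,
\[
 \lim_{N\to\infty}\sup_{x\in X}\Bigl|\E f(T^{\Omega(\bn)}x)-\int_X f\,d\nu\Bigr|=0.
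\]
In particular, $\Omega(\bn)$ equidistributes modulo every odd integer, and $\alpha\Omega(\bn)$ equidistributes modulo $1$ for every irrational $\alpha$.
\end{corollary}

No bilinear information is assumed. The closest earlier result is Bombieri's asymptotic sieve \cite{Bombieri}. At level one, it determines the number of terms with exactly $k$ prime factors, for each fixed $k$, up to one unknown parity parameter. Those terms have total mass $o(1)$, so that theorem does not address \eqref{eq:BR}, which depends on $k$ of size $\log\log N$. Bharadwaj and Rodgers \cite{BhR} showed that level one forces the Poisson--Dirichlet law for the large prime factors. That law does not determine $\Omega$ modulo any integer $m\ge2$.

The level in Theorem~\ref{thm:main} cannot be lowered, for any rotation.

\begin{theorem}\label{thm:sharp}
Let $0<\theta<1$, and let $z\ne1$ be a complex number of modulus one. There is a sequence $(\bn_N)$ of level $\theta$, with $g(q)=1/q$ and $\P(\bn=n)\asymp1/N$ for $n\le N$, such that
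\[
 \liminf_{N\to\infty}\bigl|\E z^{\Omega(\bn)}\bigr|>0.
\]
\end{theorem}

For the values of a multiplicative function $a:\N\to\Z$, much less is needed. Put $a^*(p)=\max(|a(p)|,1)$. We say that $a$ is \emph{well distributed on the primes} if there are $A\ge1$, $0<\delta<1$ and a density function $g$ such that $a^*(p)\le p^A$ for large $p$, and
\begin{equation}\label{eq:prime-level}
 \sum_{q\le y^\delta}d(q)\,\bigl|\#\{p\le y:q\mid a^*(p)\}-g(q)\pi(y)\bigr|=o(\pi(y)).
\end{equation}

\begin{theorem}\label{thm:mult}
Let $a$ be well distributed on the primes, and put
\[
 \rho^a_N(k)=\frac1N\#\{n\le N:a(n)\ne0,\ \Omega(a(n))=k\}.
\]
There is a positive integer $m\ll_K A/\delta$ such that $\sum_k|\rho^a_N(k+m)-\rho^a_N(k)|=o(1)$. Consequently, if $(X,\nu,T)$ is uniquely ergodic and $T^m$ is ergodic, then for every $f\in C(X)$,
\[
 \lim_{N\to\infty}\sup_{x\in X}\Bigl|\frac1N\sum_{\substack{n\le N\\a(n)\ne0}}
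 \Bigl(f(T^{\Omega(a(n))}x)-\int_X f\,d\nu\Bigr)\Bigr|=0.
\]
In particular, this holds in every uniquely ergodic system that is totally ergodic.
\end{theorem}

Wang and Yi also asked about correlations of $\lambda(a(n))$. We obtain a logarithmic analogue of every order away from roots of unity. Here $z^{\Omega(a(n))}$ is read as $0$ when $a(n)=0$.

\begin{theorem}\label{thm:corr}
Let $a$ be well distributed on the primes. Let $z_1,\dots,z_k$ have modulus one, and suppose that $z_1\cdots z_k$ is not a root of unity. Then for all integers $h_1,\dots,h_k\ge0$,
\[
 \lim_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac1n\prod_{i=1}^k z_i^{\Omega(a(n+h_i))}=0.
\]
\end{theorem}

\begin{corollary}\label{cor:examples}
Theorems~\ref{thm:mult} and \ref{thm:corr} apply to the following functions.
\begin{enumerate}
\item Every multiplicative $a:\N\to\Z$ with $a(p)=P(p)$ for large $p$, where $P\in\Z[Y]$ has no repeated root and has a nonzero complex root. This includes $\varphi$, all Jordan totients, $\sigma_k$ for every $k\ge1$, and $r_4/8$.
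\item Ramanujan's function $\tau$, provided that there is $\sigma_0<1$ such that no Dedekind zeta function vanishes in $\Re s>\sigma_0$.
\end{enumerate}
\end{corollary}

Zero-free half-planes are the subject of the recent preprints \cite{OAI,Liu}. We have not verified them, and so we keep this input as a hypothesis. Central limit theorems for the number of prime factors of $\varphi(n)$ and, conditionally, of $\tau(n)$ are due to Erd\H{o}s and Pomerance \cite{EP} and to Murty and Murty \cite{MM}. They work on the scale of the standard deviation and give no information on residue classes.

These results fall short of the conjectures in \cite{WY}. None of them breaks the parity barrier. For an irreducible polynomial, or for a fixed shift of a prime tuple, Corollary~\ref{cor:dynamics} only reduces the problem, for systems with ergodic square, to a level-one hypothesis of Elliott--Halberstam type. For a polynomial, that hypothesis requires at least as many variables as the degree. For multiplicative functions, we do not prove that $m=1$.

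Let us describe the proof of Theorem~\ref{thm:main}. We list the prime factors of $\bn$ in size-biased order, as Donnelly and Grimmett \cite{DG} did for a uniform integer, and remove the first $J$. Level one leaves enough room to apply the Kubilius model to the cofactor, so its number of small prime factors has a shift-invariant law. As $J\to\infty$, its number of large prime factors becomes independent of $\Omega(\bn)$, by Kolmogorov's zero--one law. Thus certain convolutions of $\rho_N$ are almost shift invariant. A Laplace transform undoes these convolutions, and the only loss is at the eigenvalue $-1$.

Theorem~\ref{thm:sharp} adapts a construction of Ford \cite{Ford}. Theorem~\ref{thm:mult} uses the idea of matching two sets of dilations from \cite{BR,Richter}. Theorem~\ref{thm:corr} rests on the work of Tao and Ter\"av\"ainen \cite{TT}.

Section~\ref{sec:prelim} collects the quoted results. Sections~\ref{sec:small} and \ref{sec:large} treat the small and the large prime factors. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its corollary, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:mult} deals with multiplicative functions. We end with some problems.

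\section{Preliminaries}\label{sec:prelim}

For a sequence $w$ on $\Z$, put $(Sw)(k)=w(k-1)$. The operator $S$ is an isometry of $\ell^1(\Z)$ and of $\ell^\infty(\Z)$.

\subsection{Unique ergodicity}

\begin{lemma}\label{lem:ergodic}
Let $(X,\nu,T)$ be uniquely ergodic, with $T^m$ ergodic. Let $\rho_N$ be nonnegative sequences of sum at most $1$, supported on $k\ge0$, with $\norm{S^m\rho_N-\rho_N}_1\to0$. Then for $f\in C(X)$,
\[
 \sup_{x\in X}\Bigl|\sum_k\rho_N(k)\Bigl(f(T^kx)-\int_Xf\,d\nu\Bigr)\Bigr|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
If $\nu'$ is a $T^m$-invariant probability measure, then $m^{-1}\sum_{i<m}T^i_*\nu'=\nu$. So $\nu'\le m\nu$, and ergodicity gives $\nu'=\nu$. Thus $T^m$ is uniquely ergodic, and $f_J=J^{-1}\sum_{j<J}f\circ T^{mj}$ tends uniformly to $\int f\,d\nu$ by \cite[Theorem 6.19]{Walters}. Replacing $f$ by $f_J$ changes $\sum_k\rho_N(k)f(T^kx)$ by at most $J\norm f_\infty\norm{S^m\rho_N-\rho_N}_1$. Let $N\to\infty$ and then $J\to\infty$.
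\end{proof}

\subsection{The fundamental lemma}

We use the lower-bound half of \cite[Fundamental Lemma 6.3]{IK}.

\begin{lemma}\label{lem:FL}
Let $y\ge2$ and $s\ge1$, and let $Q$ be a product of distinct primes not exceeding $y$. Let $g$ be multiplicative on the divisors of $Q$, with $0\le g(p)\le\min(1/2,K/p)$. There are real numbers $\xi_l$, supported on $l\mid Q$ with $l\le y^s$, such that $|\xi_l|\le1$,
\[
 \sum_{l\mid n}\xi_l\le\one_{(n,Q)=1}\quad(n\ge1),
 \qquad
 \sum_l\xi_lg(l)\ge\bigl(1-O_K(e^{-s})\bigr)\prod_{p\mid Q}(1-g(p)).
\]
\end{lemma}

\subsection{Poisson approximation}

Stirling's formula gives
\begin{equation}\label{eq:poisson-shift}
 \norm{S^j\Po_{L'}-\Po_L}_1\longrightarrow0\qquad(L\to\infty),
\end{equation}
uniformly for bounded $j$ and bounded $L'-L$. By \cite[Theorem 1]{BH}, if $\gamma$ is the law of a sum of independent Bernoulli variables with means $\alpha_i$, and $L=\sum\alpha_i$, then
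\begin{equation}\label{eq:BH}
 \norm{\gamma-\Po_L}_1\le\frac2L\sum_i\alpha_i^2.
\end{equation}

\subsection{Logarithmic correlations}

\begin{theorem}[{\cite[Corollary 1.6]{TT}}]\label{thm:TT}
Let $f_1,\dots,f_k$ be $1$-bounded multiplicative functions, and put $f=f_1\cdots f_k$. Suppose that no Dirichlet character $\chi$ satisfies
\begin{equation}\label{eq:weakly}
 \sum_{p\le y}\frac{1-\Re\bigl(f(p)\overline{\chi(p)}\bigr)}p=o(\log\log y).
\end{equation}
Then $\sum_{n\le N}n^{-1}\prod_if_i(n+h_i)=o(\log N)$ for all integers $h_1,\dots,h_k\ge0$.
\end{theorem}

\section{The small prime factors}\label{sec:small}

Let $\Omega_{y,D}(n)$ count, with multiplicity, the prime factors $p$ of $n$ with $p\le y$ and $p\nmid D$. The following is a form of the Kubilius model (see \cite[Chapter 3]{Elliott}) on the event $D\mid\bn$. The exponential dependence on $s$ will be used in Section~\ref{sec:main}.

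\begin{lemma}\label{lem:kubilius}
Suppose that $r_N(q)\to0$ for every fixed $q$. There is $C_0=C_0(K)$ with the following property. For every $J\ge0$ and $\ve>0$ there is $y_0$ such that, whenever $y\ge y_0$, $s\ge1$, and $D$ is a product of $J$ distinct primes exceeding $y_0$,
\[
 \sum_k\bigl|\P(D\mid\bn,\ \Omega_{y,D}(\bn)=k)-g(D)\Po_{L(y)}(k)\bigr|
 \le(C_0e^{-s}+\ve)g(D)+5E,
\]
where $E=\sum_{q\le y^{3s}}d(q)|r_N(Dq)|$.
\end{lemma}

\begin{proof}
By (G2), choose $w\ge2K$ and then $t$ such that
\[
 \sum_{p>w}g(p^2)+\sum_{p\le w}g(p^{t+1})\le\ve/4.
\]
Put $W=\prod_{p\le w}p^t$, and take $y_0\ge wW$. Let $Q$ be the product of the primes in $(w,y]$ that do not divide $D$. We have
\begin{equation}\label{eq:truncate}
 \Omega_{y,D}(n)=\Omega((n,W))+\Omega((n,Q))
\end{equation}
unless $p^{t+1}\mid n$ for some $p\le w$, or $p^2\mid n$ for some $p\mid Q$. So the probability that $D\mid\bn$ and \eqref{eq:truncate} fails is at most $\ve g(D)/4+E$.

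For $c\mid W$ and $b\mid Q$, put
\[
 \pi_1(c)=\sum_{j\mid W/c}\mu(j)g(cj),\qquad
 \pi_2(b)=g(b)\prod_{p\mid Q/b}(1-g(p)).
\]
Both are probability distributions; indeed $\pi_1(c)=\lim_N\P((\bn,W)=c)$. Let $\xi_l$ be the weights of Lemma~\ref{lem:FL} for $Q/b$. Then
\[
 \one_{(n,W)=c}=\sum_{j\mid W/c}\mu(j)\one_{cj\mid n},\qquad
 \one_{(n,Q)=b}\ge\sum_l\xi_l\one_{bl\mid n}.
\]
Multiplying these, and using (G1), we obtain
\[
 \P\bigl(D\mid\bn,\ (\bn,W)=c,\ (\bn,Q)=b\bigr)
 \ge\bigl(1-O_K(e^{-s})\bigr)g(D)\pi_1(c)\pi_2(b)-\sum_{j,l}|r_N(Dcjbl)|.
\]
We use this for $b\le y^s$. Then $q=cjbl\le y^{3s}$, and each $q$ arises at most $d(q)$ times. Hence the remainders sum to at most $E$. For the other $b$, Rankin's trick gives
\[
 \sum_{b>y^s}\pi_2(b)\le e^{-s}\prod_{p\mid Q}\bigl(1+g(p)(p^{1/\log y}-1)\bigr)\ll_Ke^{-s}.
\]
Thus the difference between the law of $((\bn,W),(\bn,Q))$ on the event $D\mid\bn$ and the measure $g(D)\pi_1\otimes\pi_2$ has negative part of mass at most $O_K(e^{-s})g(D)+E$. Its total mass is $r_N(D)$. So its $\ell^1$ norm is at most $C_0e^{-s}g(D)+3E$.

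Under $\pi_1\otimes\pi_2$, the variable $\Omega(c)$ is bounded by $\Omega(W)$ and is independent of $\Omega(b)$. The latter is a sum of independent Bernoulli variables with means $g(p)$, $p\mid Q$, and its mean is $L(y)+O_{w,J}(1)$. By (G2), (G3), \eqref{eq:poisson-shift} and \eqref{eq:BH}, the law of $\Omega(c)+\Omega(b)$ is within $\ve/2$ of $\Po_{L(y)}$ in $\ell^1$ once $y_0$ is large. The failure of \eqref{eq:truncate} costs at most twice its probability. Adding the three errors proves the lemma.
\end{proof}

\section{The large prime factors}\label{sec:large}

In this section and the next, $(\bn_N)$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\subsection{Size-biased ordering}

Given $\bn$, we choose distinct prime factors $P_1,P_2,\dots$ of $\bn$ at random. Put $D_0=1$ and $D_i=P_1\cdots P_i$. At step $i$, each prime $p\mid\bn$ with $p\nmid D_{i-1}$ is chosen with probability $\log p/\log(N/D_{i-1})$. These probabilities sum to at most $1$, because $\bn\le N$. With the remaining probability the process stops. Put
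\[
 V_i=\frac{\log P_i}{\log(N/D_{i-1})}
\]
if $P_i$ is defined, and $V_i=0$ otherwise. As long as the process runs,
\begin{equation}\label{eq:remaining}
 \log(N/D_i)=(1-V_1)\cdots(1-V_i)\log N.
\end{equation}

For a tuple $\mathbf p=(p_1,\dots,p_J)$ of distinct primes with product $D<N$, put $v_i=\log p_i/\log(N/p_1\cdots p_{i-1})$. By construction,
\begin{equation}\label{eq:selection}
 \P(P_1=p_1,\dots,P_J=p_J\mid\bn)=\one_{D\mid\bn}\,v_1\cdots v_J.
\end{equation}
The right-hand side depends on $\bn$ only through the condition $D\mid\bn$. This is the reason for using the size-biased order.

Let $\phi$ be continuous on $[0,1]^J$ and supported in $[\eta,1-\eta]^J$, where $\eta>0$. If $\phi(v_1,\dots,v_J)\ne0$, then
\begin{equation}\label{eq:support}
 p_1,\dots,p_J\ge N^{\eta^J},\qquad N/D\ge N^{\eta^J}.
\end{equation}

\begin{lemma}\label{lem:uniform}
For such $\phi$,
\begin{equation}\label{eq:weights}
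 \sum_{\mathbf p}\phi(v_1,\dots,v_J)\,v_1\cdots v_J\,g(D)\longrightarrow\int_{[0,1]^J}\phi.
\end{equation}
The sequence $(V_i)_{i\ge1}$ converges in law, in $[0,1]^{\N}$, to a sequence $(U_i)_{i\ge1}$ of independent uniform variables.
\end{lemma}

\begin{proof}
Put $t_p=\log p/\log N$. Since $g$ has dimension one, the measure that gives mass $g(p)t_p$ to $t_p$ converges to Lebesgue measure on $[0,1]$. By \eqref{eq:support}, $g(D)=\prod g(p_i)$ for large $N$, and allowing repeated primes in this product changes the sum by $o(1)$. Hence the sum in \eqref{eq:weights} tends to
\[
 \int\phi(v)\prod_{i=1}^J\frac{dt_i}{1-t_1-\cdots-t_{i-1}},
 \qquad v_i=\frac{t_i}{1-t_1-\cdots-t_{i-1}}.
\]
The change of variables $t\mapsto v$ is triangular and turns this into $\int\phi$.

By \eqref{eq:selection} and \eqref{eq:support}, the expectation $\E\phi(V_1,\dots,V_J)$ differs from the sum in \eqref{eq:weights} by at most $J!\norm\phi_\infty\sum_{q\le N^{1-\eta^J}}|r_N(q)|=o(1)$. The limit measure has full mass on the open cube, so convergence in law follows.
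\end{proof}

For $u>0$ and $v\in[0,1]^{\N}$, define
\[
 M_u(v)=\#\Bigl\{i\ge1:\ u\,v_i\prod_{l<i}(1-v_l)>1\Bigr\}.
\]
Then $0\le M_u\le u$. The function $M_u$ is locally constant near every $v$ such that $\prod_l(1-v_l)=0$ and none of the defining inequalities is an equality. In particular it is continuous at almost every $v$.

Fix $J\ge1$ and $u\ge6$, and put $y=(N/D_J)^{1/u}$ when $P_J$ is defined. By \eqref{eq:remaining}, $M_u(V_{J+1},V_{J+2},\dots)$ counts the $i>J$ with $P_i>y$.

\begin{lemma}\label{lem:decomposition}
With probability $1-o(1)$, the prime $P_J$ is defined and
\[
 \Omega(\bn)=J+\Omega_{y,D_J}(\bn)+M_u(V_{J+1},V_{J+2},\dots).
\]
\end{lemma}

\begin{proof}
For $I>J$, consider the event that $P_I$ is defined and $N/D_I<\min(y,P_1,\dots,P_J)$. On this event, every prime factor of $\bn/D_I$ is less than $y$ and does not divide $D_J$. So the identity holds. By \eqref{eq:remaining}, the event is an open condition on $V_1,\dots,V_I$. The probability that $U_1,\dots,U_I$ satisfy this condition tends to $1$ as $I\to\infty$, since $\prod_l(1-U_l)=0$ almost surely. Now apply Lemma~\ref{lem:uniform}.
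\end{proof}

\subsection{Shift invariance after a convolution}

\begin{proposition}\label{prop:convolution}
Let $b_N:\Z\to\C$ satisfy $|b_N|\le1$. Suppose that, along some sequence of $N$, the limits
\[
 \beta(k)=\lim_N\E\,b_N(\Omega(\bn)+k)
\]
exist for all $k\in\Z$. Put $w(k)=\beta(k+1)-\beta(k)$. Then for $u\ge6$,
\[
 \Bigl\|\sum_{l\ge0}\P\bigl(M_u(U_1,U_2,\dots)=l\bigr)S^lw\Bigr\|_\infty\le C_0e^{-u/6}.
\]
\end{proposition}

\begin{proof}
By compactness, pass to a subsequence along which
\[
 \bigl((V_i)_{i\ge1},\ (b_N(\Omega(\bn)+k))_{k\in\Z}\bigr)
\]
converges in law to $((U_i),(B_k))$. The $U_i$ are independent and uniform, and $\E B_k=\beta(k)$. The $B_k$ may depend on the $U_i$.

Fix $k\in\Z$, $J\ge1$, and a function $0\le\phi\le1$ as in Lemma~\ref{lem:uniform}. Write $M=M_u(V_{J+1},V_{J+2},\dots)$ and $b'_N(j)=b_N(j+1)-b_N(j)$. By Lemma~\ref{lem:decomposition} and \eqref{eq:selection},
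\begin{multline}\label{eq:expand}
 \E\bigl[\phi(V_1,\dots,V_J)\,b'_N(\Omega(\bn)+k-M)\bigr]\\
 =\sum_{\mathbf p}\phi(v)\,v_1\cdots v_J\,
 \E\bigl[\one_{D\mid\bn}\,b'_N(\Omega_{y,D}(\bn)+J+k)\bigr]+o(1),
\end{multline}
where $y=(N/D)^{1/u}$ in each term.

By \eqref{eq:support}, $y$ and all the $p_i$ tend to infinity uniformly. Apply Lemma~\ref{lem:kubilius} with $s=u/6$, so that $y^{3s}=(N/D)^{1/2}$. By \eqref{eq:poisson-shift}, the mean of $b'_N(\,\cdot+J+k)$ under $\Po_{L(y)}$ is $o(1)$. Since $|b_N'|\le2$, the inner expectation in \eqref{eq:expand} has absolute value at most
\[
 \bigl(2C_0e^{-u/6}+o(1)\bigr)g(D)+10\sum_{q\le(N/D)^{1/2}}d(q)|r_N(Dq)|.
\]
Here $Dq\le N^{1-\eta^J/2}$. An integer up to $N$ has at most $\eta^{-J}$ prime factors of size at least $N^{\eta^J}$, so each modulus $Dq$ comes from $O_{\eta,J}(1)$ tuples $\mathbf p$. By level one, the remainders contribute $o(1)$ in total. The main terms are summed by \eqref{eq:weights}.

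From now on we write $C_0$ for $2C_0$; Lemma~\ref{lem:kubilius} remains true with this larger constant. Put $M^{(J)}=M_u(U_{J+1},U_{J+2},\dots)$. Let $N\to\infty$ in \eqref{eq:expand}, using the almost sure continuity of $M_u$. Then let $\phi$ increase to $1$ on the open cube. We obtain
\begin{equation}\label{eq:limit-bound}
 \Bigl|\sum_{0\le l\le u}\E\bigl[\one_{M^{(J)}=l}\,(B_{k+1-l}-B_{k-l})\bigr]\Bigr|\le C_0e^{-u/6}.
\end{equation}
The bound does not depend on $J$, and neither does the law of $M^{(J)}$.

By the reverse martingale theorem and Kolmogorov's zero--one law,
\[
 \E[B_j\mid U_{J+1},U_{J+2},\dots]\longrightarrow\beta(j)\quad\text{in }L^1\qquad(J\to\infty)
\]
for each $j$. Since $M^{(J)}$ is a function of $U_{J+1},U_{J+2},\dots$, the sum in \eqref{eq:limit-bound} tends to $\sum_l\P(M_u(U_1,U_2,\dots)=l)\,w(k-l)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:dynamics}}\label{sec:main}

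The next lemma undoes the convolutions. It is here that parity appears.

\begin{lemma}\label{lem:deconvolution}
Let $w\in\ell^\infty(\Z)$, and put $F(u)=\sum_l\P(M_u(U_1,U_2,\dots)=l)S^lw$ for $u>0$. If $\norm{F(u)}_\infty\ll e^{-cu}$ for some $c>0$, then $Sw=-w$.
\end{lemma}

\begin{proof}
By definition, $M_u(v_1,v_2,\dots)=\one_{uv_1>1}+M_{u(1-v_1)}(v_2,v_3,\dots)$. Conditioning on $t=u(1-U_1)$, which is uniform on $[0,u]$, gives
\[
 uF(u)=\int_0^uF(t)\,dt+(S-1)\int_0^{\max(u-1,0)}F(t)\,dt.
\]
The Laplace transform $G(s)=\int_0^\infty F(u)e^{-su}\,du$ is a holomorphic $\ell^\infty(\Z)$-valued function on $\Re s>-c$. Transforming the last identity for $\Re s>0$, and continuing analytically, we get
\begin{equation}\label{eq:ODE}
 sG'(s)=-\bigl(S+(e^{-s}-1)(S-1)\bigr)G(s)\qquad(\Re s>-c).
\end{equation}
Write $G(s)=\sum_{j\ge0}G_js^j$ near $0$. The constant terms in \eqref{eq:ODE} give $SG_0=0$, so $G_0=0$. The linear terms then give $(1+S)G_1=0$.

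Thus $H=(1+S)G$ vanishes to order at least two at $0$, and it also satisfies \eqref{eq:ODE}. Suppose that $H\ne0$, and let $H_js^j$ be its first nonzero term. Then $j\ge2$ and $jH_j=-SH_j$. This is impossible, because $S$ is an isometry. Hence $(1+S)G=0$ on the whole half-plane. Finally, $F(u)=w$ for $u\le1$, so $sG(s)\to w$ as $s\to+\infty$. Therefore $(1+S)w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:shift-two} fails. Then there are $b_N:\Z\to[-1,1]$ such that $\E b_N(\Omega(\bn)+2)-\E b_N(\Omega(\bn))$ is bounded away from $0$ along a sequence of $N$. Pass to a subsequence on which all the limits $\beta(k)$ exist. Then $\beta(2)\ne\beta(0)$. But Proposition~\ref{prop:convolution} and Lemma~\ref{lem:deconvolution} give
\[
 \beta(2)-\beta(0)=w(1)+w(0)=0.
\]
This proves \eqref{eq:shift-two}.

For \eqref{eq:local-law}, fix $s\ge1$ and an integer $R\ge1$, and put $A_R=(2R)^{-1}\sum_{0\le i<2R}S^i$. By \eqref{eq:shift-two},
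\[
 \norm{A_R\rho_N-\tfrac12(\rho_N+S^{-1}\rho_N)}_1=o(1).
\]
Let $y=N^{1/(6s)}$, and let $\gamma$ be the law of $\Omega_{y,1}(\bn)$. Since $0\le\Omega(\bn)-\Omega_{y,1}(\bn)\le6s$, we have $\norm{A_R\rho_N-A_R\gamma}_1\le6s/R$. Also $L(N)-L(y)=O_{K,s}(1)$. So Lemma~\ref{lem:kubilius} with $D=1$, together with \eqref{eq:poisson-shift}, gives
\[
 \norm{A_R\gamma-\Po_{L(N)}}_1\le C_0e^{-s}+o(1).
\]
Let $N\to\infty$, then $R\to\infty$, and finally $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynamics}]
Combine \eqref{eq:shift-two} with Lemma~\ref{lem:ergodic} for $m=2$. A rotation on an odd number of points, or by an irrational angle, has an ergodic square.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Ford \cite{Ford} perturbed the constant sequence on integers with boundedly many prime factors. We index such a perturbation by permutations, and attach a small cofactor so that it affects a set of positive density.

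Choose an integer $M\ge2$ with $(1-1/M)(1-1/(2M))>\theta$, and put $\eta=1/(4M)$. Let $\psi\ge0$ be smooth, with integral $1$ and support in $[(1-2\eta)/M,(1-\eta)/M]$. Let $\psi^{*l}$ be its $l$-fold additive convolution. Define a function $\beta_l$, supported on the primes, by
\[
 \beta_l(p)=t_p\,\psi^{*l}(t_p),\qquad t_p=\frac{\log p}{\log N}.
\]
All primes in its support exceed $N^{2\eta}$. For a permutation $\varpi$ of $j\le M$ letters with cycle lengths $l_1,\dots,l_r$, let $\beta_\varpi$ be the Dirichlet convolution of $\beta_{l_1},\dots,\beta_{l_r}$.

Apply the prime number theorem to one prime at a time. For $Y\le N$ and every fixed $B$, this gives
\[
 \sum_{n\le Y}\beta_\varpi(n)=\int_{N^t\le Y}\psi^{*j}(t)N^t\,dt+O_B\Bigl(\frac Y{(\log N)^B}\Bigr).
\]
The main term does not depend on $\varpi$. Hence $c_j=\sum_{\varpi\in\mathfrak S_j}\sgn(\varpi)\beta_\varpi$ satisfies
\begin{equation}\label{eq:cancel}
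 \sum_{n\le Y}c_j(n)\ll_B\frac Y{(\log N)^B}\qquad(2\le j\le M).
\end{equation}

For $n\le N$, put
\[
 c(n)=\sum_{lm=n}c_M(l)\,\overline z^{\,\Omega(m)}.
\]
A term of $c(n)$ consists of a permutation, a prime for each of its cycles, and a cofactor $m$. The product $l$ of the primes lies in $[N^{1-2\eta},N^{1-\eta}]$, so $m\le N^{2\eta}$. Each $n$ has $O(1)$ terms, and thus $c(n)\ll1$.

Let $q\le N^\theta$. Write $q=q_0q_1$, where $q_0$ collects the prime factors not exceeding $N^{2\eta}$. For a term whose primes are distinct, $\one_{q\mid n}$ equals $\one_{q_0\mid m}$ times the number of sets of cycles whose primes have product $q_1$. For the other terms, both expressions are $O(\one_{q\mid n})$. Such terms involve only $O(N^{1-2\eta})$ integers $n$, so they contribute $O(N^{1-\eta})$ after summation over $q$ with the weight $d(q)$.

Fix a set of cycles and primes with product $q_1$; there are $O(1)$ choices. If these cycles cover $M-j$ letters, then $(M-j)(1-2\eta)/M\le\theta$. By the choice of $M$, this forces $j\ge2$. By \eqref{eq:cancel}, the sum over the remaining data is
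\[
 \sum_{q_0\mid m}\overline z^{\,\Omega(m)}\sum_{l\le N/(q_1m)}c_j(l)\ll_B\frac N{q(\log N)^{B-1}}.
\]
It follows that, for every $B$,
\[
 \sum_{q\le N^\theta}d(q)\Bigl|\sum_{n\le N,\ q\mid n}c(n)\Bigr|\ll_B\frac N{(\log N)^B}.
\]
Fix $\kappa>0$ with $\kappa|c(n)|\le1/2$ for all $n\le N$, and let $\P(\bn=n)$ be proportional to $1+\kappa\Re c(n)$. This sequence has level $\theta$ with $g(q)=1/q$.

It remains to compute the mean of $z^{\Omega(\bn)}$. Let $r(\varpi)$ be the number of cycles of $\varpi$. Since $\sum_p\beta_l(p)/p\to1$, we have
\[
 \frac1N\sum_{n\le N}c(n)z^{\Omega(n)}\longrightarrow
 \sum_{\varpi\in\mathfrak S_M}\sgn(\varpi)z^{r(\varpi)}=z(z-1)\cdots(z-M+1)\ne0.
\]
By Selberg's theorem \cite{Selberg}, $\zeta^{\Omega(n)}$ has mean zero whenever $|\zeta|=1$ and $\zeta\ne1$. So the constant term of the weight contributes $o(1)$. In the sum with $\overline{c(n)}$ in place of $c(n)$, the cofactor carries the weight $z^{2\Omega(m)}$ and runs up to $N/l\ge N^\eta$. That sum is therefore $o(N)$ if $z\ne-1$. If $z=-1$, it equals the sum with $c(n)$. In both cases $\E z^{\Omega(\bn)}$ has a nonzero limit. \qed

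\section{Proof of Theorems~\ref{thm:mult} and \ref{thm:corr} and Corollary~\ref{cor:examples}}\label{sec:mult}

Let $a$ be well distributed on the primes, and write $h(n)=\Omega(a(n))$ when $a(n)\ne0$.

\subsection{Matching primes}

\begin{lemma}\label{lem:matching}
There is an integer $R\ll_KA/\delta$ with the following property. Let $0<\ve\le1$, let $y$ be sufficiently large, and let $\mathcal I$ be the set of primes in $(y,(1+\ve)y]$. Then there are $1\le k\le2R+1$, a set $\mathcal A\subset\mathcal I$ with $|\mathcal A|\ge|\mathcal I|/(2(R+1)^2)$, and an injection $p\mapsto p'$ from $\mathcal A$ to $\mathcal I$, such that
\[
 a(p)a(p')\ne0,\qquad h(p')=h(p)+k.
\]
\end{lemma}

\begin{proof}
Fix $s=s(K)\ge1$ with $C_0e^{-s}\le1/8$. Put $R=\lfloor4As/\delta\rfloor$ and $y_1=y^{\delta/(3s)}$. Let $\bn=a^*(p)$, with $p$ uniform in $\mathcal I$. By \eqref{eq:prime-level} and the prime number theorem,
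\[
 \sum_{q\le y^\delta}d(q)\,|\P(q\mid\bn)-g(q)|=o(1).
\]
Let $\rho$ and $\gamma$ be the laws of $\Omega(\bn)$ and $\Omega_{y_1,1}(\bn)$. Lemma~\ref{lem:kubilius} gives $\norm{\gamma-\Po_{L(y_1)}}_1\le1/8+o(1)$. In particular $\gamma(0)\le1/8+o(1)$, and by \eqref{eq:poisson-shift},
\[
 \sum_{j\ge1}\min\bigl(\gamma(j),\gamma(j+R+1)\bigr)\ge\frac12
\]
for large $y$.

Since $\bn\le(2y)^A$, we have $0\le\Omega(\bn)-\Omega_{y_1,1}(\bn)\le R$. Hence $\gamma(j)\le\sum_{i=0}^R\rho(j+i)$, and so
\[
 \frac12\le\sum_{0\le i,i'\le R}\ \sum_{j\ge1}\min\bigl(\rho(j+i),\rho(j+R+1+i')\bigr).
\]
For some $k=R+1+i'-i$, it follows that
\[
 \sum_{t\ge1}\min(\rho(t),\rho(t+k))\ge\frac1{2(R+1)^2}.
\]
For each $t\ge1$, match as many primes with $\Omega(a^*(p))=t$ as possible to distinct primes with $\Omega(a^*(p'))=t+k$. Since $t\ge1$, neither $a(p)$ nor $a(p')$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}}

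Apply Lemma~\ref{lem:matching} with $y=(1+\ve)^i$ for all large $i$. For at least one value $k=k(\ve)$, the matched primes have divergent reciprocal sum. Some $m\le2R+1$ occurs as $k(\ve)$ for arbitrarily small $\ve$. Fix this $m$, such an $\ve$, and a finite set $\mathcal P$ of primes matched with difference $m$ such that $\Lambda=\sum_{p\in\mathcal P}1/p\ge\ve^{-2}$. Let $\mathcal P'=\{p':p\in\mathcal P\}$.

For $b:\Z\to\C$ with $|b|\le1$, put
\[
 \mathcal M(Y,j)=\frac1Y\sum_{\substack{n\le Y\\a(n)\ne0}}b(h(n)+j).
\]
Expanding the square gives Tur\'an's inequality
\[
 \frac1N\sum_{n\le N}\Bigl|\sum_{p\in\mathcal P}\one_{p\mid n}-\Lambda\Bigr|^2\le\Lambda+o(1).
\]
If $p\in\mathcal P$ and $p\nmid n$, then $a(pn)\ne0$ exactly when $a(n)\ne0$, and in that case $h(pn)=h(p)+h(n)$. The terms with $p\mid n$ contribute $O(\Lambda^{-1})$. By the Cauchy--Schwarz inequality,
\[
 \mathcal M(N,m)=\frac1\Lambda\sum_{p\in\mathcal P}\frac1p\,\mathcal M\Bigl(\frac Np,\,h(p)+m\Bigr)+O(\ve)+o(1).
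\]
In the same way, with $\Lambda'=\sum_{p'\in\mathcal P'}1/p'$,
\[
 \mathcal M(N,0)=\frac1{\Lambda'}\sum_{p\in\mathcal P}\frac1{p'}\,\mathcal M\Bigl(\frac N{p'},\,h(p')\Bigr)+O(\ve)+o(1).
\]
Now $h(p')=h(p)+m$ and $p'/p=1+O(\ve)$. Multiplying $Y$ by $1+O(\ve)$ changes $\mathcal M(Y,j)$ by $O(\ve+1/Y)$. Therefore
\[
 \mathcal M(N,m)-\mathcal M(N,0)=O(\ve)+o(1),
\]
uniformly in $b$. Taking the supremum over $b$, and then letting $\ve\to0$, gives $\norm{S^m\rho^a_N-\rho^a_N}_1=o(1)$. The dynamical assertion follows from Lemma~\ref{lem:ergodic}. \qed

\subsection{Proof of Theorem~\ref{thm:corr}}

The functions $f_i(n)=z_i^{\Omega(a(n))}$ are multiplicative and $1$-bounded. Their product is $f(n)=z^{\Omega(a(n))}$, where $z=z_1\cdots z_k$. Let $\chi$ be a Dirichlet character of order $\ell$, and put $\Delta(p)=|1-f(p)\overline{\chi(p)}|$. Then $\Delta(p)^2\le2(1-\Re(f(p)\overline{\chi(p)}))$.

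Apply Lemma~\ref{lem:matching} with $\ve=1$. For a matched pair of large primes,
\[
 \ell\bigl(\Delta(p)+\Delta(p')\bigr)\ge\bigl|z^{\ell h(p)}-z^{\ell h(p')}\bigr|
 \ge\min_{1\le j\le2R+1}|1-z^{\ell j}|>0.
\]
So the primes in $(y,2y]$ contribute $\gg1/\log y$ to the sum in \eqref{eq:weakly}, for every large $y$. Summing over dyadic ranges shows that \eqref{eq:weakly} fails. Theorem~\ref{thm:TT} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:examples}}

For (1), let $\varrho(q)$ count the reduced classes $r\bmod q$ with $q\mid P(r)$, and put $g(q)=\varrho(q)/\varphi(q)$. This function is multiplicative. Since $P$ has no repeated root, $\varrho(p^t)\ll_P1$, which gives (G2). The prime ideal theorem, in the field generated by a nonzero root of $P$, gives (G3). We have $d(q)\varrho(q)\le d(q)^{O(1)}$. So \eqref{eq:prime-level} holds with $\delta=1/3$ by the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, the divisor weight being removed by the Cauchy--Schwarz inequality.

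For (2), let $G_q\subset\mathrm{GL}_2(\Z/q\Z)$ be the image of the Galois representation attached to $\tau$. It is the Galois group of a field $K_q$ of degree at most $q^4$, unramified at the primes $p\nmid q$. For such $p$, the Frobenius element has trace $\tau(p)$ modulo $q$. Let $g(q)$ be the proportion of elements of $G_q$ with trace zero.

If $(q_1,q_2)=1$, then $K_{q_1}\cap K_{q_2}$ is unramified at every prime, so it equals $\Q$. Hence $g$ is multiplicative. By the work of Serre and Swinnerton-Dyer (see \cite{Serre,SD}), the $\ell$-adic image is open in $\mathrm{GL}_2(\Z_\ell)$ for every prime $\ell$, and it contains $\mathrm{SL}_2(\Z_\ell)$ for large $\ell$. The first fact gives $g(\ell^t)\to0$. The second gives $g(\ell)\asymp\ell^{-1}$ and $g(\ell^2)\asymp\ell^{-2}$ for large $\ell$, since the matrices of trace zero and given unit determinant form a smooth quadric surface. Thus $g$ is a density function.

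We may assume $\sigma_0\ge1/2$; put $\sigma_1=(1+\sigma_0)/2$. The logarithm of the discriminant of $K_q$ is $O(q^4\log2q)$. Under our hypothesis, the explicit formula of Lagarias and Odlyzko \cite{LO} gives
\[
 \#\{p\le y:q\mid\tau(p)\}=g(q)\Li(y)+O(q^5y^{\sigma_1}).
\]
Put $c=(1-\sigma_1)/6$. Taking for $q$ a prime of size about $y^c$ shows that $\tau(p)=0$ for only $O(y^{1-c})$ primes $p\le y$. So \eqref{eq:prime-level} holds with $\delta=c/2$. Finally, $|\tau(p)|\le2p^{11/2}$ by Deligne's theorem. \qed

\section{Some problems}

The proof of Theorem~\ref{thm:main} uses compactness and gives no rate. Among sequences of level $\theta$, how large can $\limsup_N\norm{S^2\rho_N-\rho_N}_1$ be as $\theta\to1$? Theorem~\ref{thm:sharp} shows only that it can be positive.

We expect that $m=1$ is admissible for every function in Corollary~\ref{cor:examples}. For $\tau$, this would imply that $\lambda(\tau(p))=-1$ on a set of primes with divergent reciprocal sum. We do not know how to prove this, or its analogue for $\sigma_2(p)=p^2+1$.

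Finally, the sequence $n^2+1$ has level at most $1/2$ and is not multiplicative, so neither of our methods applies to it. Is $\alpha\Omega(n^2+1)$ equidistributed modulo $1$ for every irrational $\alpha$?

\end{document}
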